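\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\begin{center}
{\Large \bf Sharp Eigenvalue Asymptotics for Quantum Hall Hamiltonians with Periodic Edge Potentials}

\medskip

Claude. Autonomous unpublished manuscript
\end{center}

\medskip

{\bf Abstract.} {\small Let $H_0$ be the sum of the Landau Hamiltonian with magnetic field $b>0$ and a bounded periodic edge potential $W(x)$. Let $V\geq 0$ be bounded, compactly supported and non-zero. We count the eigenvalues of $H_0\pm V$ in a spectral gap of $H_0$ whose distance from the edge at which they accumulate exceeds $\lambda$. For band functions with non-degenerate extrema, Miranda and Raikov bounded this number from above and below by multiples of $|\ln\lambda|^{1/2}$, with constants which in general differ. We find the asymptotics at every gap edge, for all such $W$ and $V$. If the band function is not constant, the number equals ${\mathfrak C}|\ln\lambda|^{1/2}+O(1)$. The constant ${\mathfrak C}$ is explicit in terms of the orders of the extrema and does not depend on $V$, and the remainder estimate is optimal. If the band function is constant, which by results of Danilov can happen for non-constant $W$, the number is asymptotic to $|\ln\lambda|/\ln|\ln\lambda|$. In that case, for regular $V$, the finer behaviour of the eigenvalues is determined by the logarithmic capacity of the support.}

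\section{Introduction}\label{s1}

Let $b>0$, and let $W\in L^\infty(\R;\R)$ be periodic with period $\cT>0$. Our unperturbed operator is
$$
H_0=H_0(b,W):=-\frac{\partial^2}{\partial x^2}+\Big(-i\frac{\partial}{\partial y}-bx\Big)^2+W(x),
$$
self-adjoint in $L^2(\R^2)$. The unitary Fourier transform ${\mathcal F}$ in the variable $y$ turns it into the direct integral over $k\in\R$ of the operators
$$
h(k):=-\frac{d^2}{dx^2}+(bx-k)^2+W(x)
$$
in $L^2(\R)$. Their eigenvalues $E_1(k)<E_2(k)<\dots$, called the band functions, are real analytic and have the period $\tau:=b\cT$. Hence
$$
\sigma(H_0)=\bigcup_{j\in\N}[\cE_j^-,\cE_j^+],\qquad \cE_j^-:=\min E_j,\quad \cE_j^+:=\max E_j .
$$
The $j$th band is called flat if $E_j$ is constant.

We perturb $H_0$ by an electric potential $V$ such that
\begin{equation}\label{V0}
0\leq V\in L^\infty(\R^2),\qquad V(x,y)\to0\quad\mbox{as}\quad |x|+|y|\to\infty .
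\end{equation}
The essential spectrum of $H_\pm:=H_0\pm V$ is then $\sigma(H_0)$. Suppose that
\begin{equation}\label{gap}
\cE_j^+<\cE_{j+1}^- .
\end{equation}
The only possible accumulation point of the eigenvalues of $H_+$ in the gap $(\cE_j^+,\cE_{j+1}^-)$ is $\cE_j^+$. For small $\lambda>0$, let $\cN_j^+(\lambda)$ be the number of eigenvalues of $H_+$ in $(\cE_j^++\lambda,\cE_{j+1}^-)$, counted with multiplicities. We state and prove everything for $\cN_j^+$. The same results hold for the eigenvalues of $H_-$ below $\cE_j^-$, if $j=1$ or $\cE_{j-1}^+<\cE_j^-$, with the minima of $E_j$ in place of the maxima (see the remark after \eqref{red}).

This problem was studied by Miranda and Raikov \cite{MR}. For compactly supported $V$ they showed that $\cN_j^+(\lambda)$ is of order $|\ln\lambda|^{1/2}$ if the maxima of $E_j$ are non-degenerate and $V$ has a positive lower bound on an open set. Their upper and lower bounds, recalled in \eqref{old}, agree only if there is a single maximum per period and the open set is long enough in the $y$-direction. Our purpose is to find the asymptotics of $\cN_j^+(\lambda)$ as $\lambda\downarrow0$ with no assumption on $E_j$, for every non-zero compactly supported $V$ satisfying \eqref{V0}.

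Section \ref{s2} is devoted to the eigenfunctions of $h(k)$. We prove Gaussian bounds for them, and describe their dependence on $k$ when the band is flat. The main results are stated in Section \ref{s3}. Theorem \ref{t1} provides an effective Hamiltonian for maxima of arbitrary order. Theorem \ref{t2} gives the asymptotics of $\cN_j^+$, with a bounded remainder, for every band which is not flat, and Theorem \ref{t3} covers the flat bands. Section \ref{s4} contains the proofs.

\section{Spectral properties of $H_0$}\label{s2}

Fix $j\in\N$. By \cite[Lemma 2.1]{MR}, we may choose real normalized eigenfunctions $\psi(\cdot;k)$ of $h(k)$, with eigenvalue $E_j(k)$, so that the map $\R\ni k\mapsto\psi(\cdot;k)\in L^2(\R)$ is analytic. Since the eigenvalue is simple,
\begin{equation}\label{per}
\psi(x;k+n\tau)=\pm\psi(x-n\cT;k),\qquad n\in\Z,
\end{equation}
with a sign depending only on $n$.

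If $E_j$ is not constant, it takes the value $\cE_j^+$ at finitely many points $k_1,\dots,k_A$ of $[0,\tau)$, and
\begin{equation}\label{order}
\cE_j^+-E_j(k_\alpha+t)=\mu_\alpha t^{2l_\alpha}(1+O(t)),\qquad t\to0,
\end{equation}
with $\mu_\alpha>0$ and $l_\alpha\in\N$. The maximum $k_\alpha$ is non-degenerate if $l_\alpha=1$. We set
$$
L:=\max_\alpha l_\alpha,\qquad k_{n,\alpha}:=k_\alpha+n\tau .
$$

We start with a standard comparison principle.

\begin{lemma}\label{lcomp}
Let $Q:[X,\infty)\to\C$ be locally bounded with $\re Q>0$, and let $\phi\in L^2(X,\infty)$ solve $\phi''=Q\phi$. Let $g\in L^2(X,\infty)$ be smooth and positive on $[X,\infty)$, and put $c:=|\phi(X)|/g(X)$.

{\rm (i)} If $\phi(X)=0$, then $\phi=0$.

{\rm (ii)} If $g''\leq(\re Q)g$, then $|\phi|\leq cg$.

{\rm (iii)} If $Q$ and $\phi$ are real and $g''\geq Qg$, then $|\phi|\geq cg$.
\end{lemma}
\begin{proof}
Let $v\in L^2(X,\infty)$ be real, continuous, zero at $X$, and convex on every interval where it is positive. Then $v\leq0$. Indeed, on a component of $\{v>0\}$ the function $v$ would be increasing, so the component would be unbounded and $v\notin L^2$. Where $\phi\neq0$ we have $|\phi|''\geq(\re Q)|\phi|$. Thus (i) and (ii) follow on taking $v=|\phi|$ and $v=|\phi|-cg$. For (iii) we may assume $\phi(X)\geq0$ and take $v=cg-\phi$.
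\end{proof}

\begin{lemma}\label{lgauss}
Let $I\subset\R$ be a compact interval and $r\geq0$ an integer. Then, for some $C$,
\begin{equation}\label{up}
|\partial_k^r\psi(x;k)|\leq Ce^{-bx^2/2+C|x|},\qquad x\in\R,\quad k\in I.
\end{equation}
Moreover, for each $k\in\R$ there exist $c,C,X>0$ such that
\begin{equation}\label{low}
|\psi(x;k)|\geq ce^{-bx^2/2-C|x|},\qquad |x|\geq X .
\end{equation}
\end{lemma}
\begin{proof}
The functions $E_j(k)$ and $\psi(\cdot;k)\in L^2(\R)$ have bounded holomorphic extensions to a bounded complex neighbourhood $U$ of $I$. There they satisfy $\psi''=Q\psi$ with $Q=(bx-k)^2+W-E_j(k)$. By this equation, $k\mapsto\psi(\cdot;k)$ is bounded and holomorphic on $U$ with values in $H^2(-X,X)\subset C[-X,X]$, for every $X$.

We have $|Q-b^2x^2|\leq C_1x$ for $x\geq1$ and $k\in U$. The functions $g_\pm:=e^{-bx^2/2\pm Dx}$ satisfy $g_\pm''/g_\pm=b^2x^2\mp2bDx+D^2-b$. Choose $D>C_1/(2b)$, and then $X$ so large that
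$$
0<g_+''/g_+\leq\re Q\leq g_-''/g_-,\qquad x\geq X,\quad k\in U.
$$
Lemma \ref{lcomp} (ii) gives $|\psi(x;k)|\leq Cg_+(x)$ for $x\geq0$ and $k\in U$. The Cauchy inequalities in $k$ then give \eqref{up} for $x\geq0$. Parts (i) and (iii) give \eqref{low} for $x\geq X$. Negative $x$ are treated by reflection.
\end{proof}

{\em Remark}: The remark after \cite[Corollary 2.3]{MR} raises the question whether a non-constant $W$ can have a flat band. Danilov has shown that it can. For every $j\geq2$ there are $b$ and small non-constant periodic $W$ whose $j$th band is flat \cite[Theorems 6 and 8]{D}. He has also shown that for non-constant $W$ with mean value $\langle W\rangle$, a flat band must lie at one of the points $(2m+1)b+\langle W\rangle$, $m\geq1$, and that there is none if $W$ is not smooth or is a trigonometric polynomial (see \cite[Theorem 3]{D} and the references there). Testing $h(k)$ on $e^{-(bx-k)^2/(2b)}$ and averaging over $k$, we get $\cE_1^-\leq b+\langle W\rangle$. So the first band is flat only for constant $W$.

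\medskip

In Danilov's examples the eigenfunctions are built from those of the lowest Landau level; see \cite{VN} for related exactly soluble operators. The next proposition will imply that every flat band is the image of the lowest Landau level under a differential operator. Its proof uses complex values of $k$, an idea which goes back to Thomas \cite{T}.

\begin{proposition}\label{pflat}
Assume that $E_j$ is identically equal to $\cE$. Then $W$ agrees almost everywhere with a real-analytic function. There exist $d\geq0$ and linearly independent real-analytic functions $a_0=1,a_1,\dots,a_d$ on $\R$ such that
\begin{equation}\label{poly}
\psi(x;k)=\gamma(k)\,e^{-(bx-k)^2/(2b)}\sum_{s=0}^d a_s(x)k^{d-s},\qquad x,k\in\R,
\end{equation}
where $\gamma$ is continuous, and $|\gamma|$ is positive and $\tau$-periodic.
\end{proposition}
\begin{proof}
{\em Step 1: complex $k$.} For $k\in\C$ consider the equation
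\begin{equation}\label{ode}
-\phi''+\big((bx-k)^2+W-\cE\big)\phi=0 .
\end{equation}
By Lemma \ref{lcomp} (i), any two solutions which are square integrable near $+\infty$ are linearly dependent. The same holds near $-\infty$.

Put $h(k):=h(0)-2bkx+k^2$ on the domain of $h(0)$. Then $(h(k)-\cE)(h(0)+i)^{-1}-I$ is an entire function of $k$ with compact values, and $h(k)-\cE$ is not invertible for any real $k$. By the analytic Fredholm theorem \cite[Theorem VI.14]{RS}, equation \eqref{ode} has a non-trivial solution $\phi_k\in L^2(\R)$ for every $k\in\C$.

The same theorem applies to the Dirichlet realization $h_D(k)$ on $(0,\infty)$. Here $h_D(k)-\cE$ is invertible for large negative $k$. So it is invertible outside a set $Z\subset\C$ without finite accumulation points, and the inverse is meromorphic. Take $\chi\in C_0^\infty(\R)$ with $\chi(0)=1$. For $k\notin Z$ the function
$$
\chi-(h_D(k)-\cE)^{-1}(h(k)-\cE)\chi
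$$
on $(0,\infty)$ is a square integrable solution of \eqref{ode} with value $1$ at the origin. It therefore equals $\phi_k/\phi_k(0)$. Hence $\phi_k'(0)/\phi_k(0)$ extends from $\C\setminus Z$ to a meromorphic function on $\C$.

{\em Step 2: large $k$.} The function $u_k:=e^{(bx-k)^2/(2b)}\phi_k$ solves
\begin{equation}\label{odeu}
u''-2(bx-k)u'=qu,\qquad q:=W+b-\cE .
\end{equation}
We claim that, uniformly in $(x_0,k)\in\R\times\C$,
\begin{equation}\label{ric}
u_k(x_0)\neq0\quad\mbox{and}\quad u_k'(x_0)/u_k(x_0)\to0\qquad\mbox{as}\quad|bx_0-k|\to\infty .
\end{equation}
By the reflection $(x,k)\mapsto(-x,-k)$, we may assume $\re(bx_0-k)\geq0$. On $L^\infty(x_0,\infty)$ define
$$
(Jg)(x):=\int_0^\infty e^{-bt^2-2(bx-k)t}g(x+t)\,dt .
$$
Then $\|J\|\leq c_0:=\int_0^\infty e^{-bt^2}dt$ and $(Jg)'=2(bx-k)Jg-g$.

Since $q$ is periodic, the functions $t\mapsto e^{-bt^2}q(x+t)$, $x\in\R$, form a compact subset of $L^1(0,\infty)$. By the Riemann--Lebesgue lemma, their Laplace transforms tend to zero at infinity in the closed right half-plane, uniformly in $x$. Also, $|bx-k|\geq|bx_0-k|$ for $x\geq x_0$. Therefore $\epsilon:=\|Jq\|_\infty\to0$ as $|bx_0-k|\to\infty$.

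If $8c_0\epsilon\leq1$, the map $w\mapsto J(w^2-q)$ is a contraction of the ball $\|w\|_\infty\leq2\epsilon$ into itself. Its fixed point satisfies $w'+w^2-2(bx-k)w=q$. Hence $\exp\int_{x_0}^xw$ solves \eqref{odeu} on $[x_0,\infty)$ and grows at most exponentially. By the uniqueness noted in Step 1, $u_k$ is a non-zero multiple of it. This proves \eqref{ric}.

{\em Step 3: a polynomial solution.} By Steps 1 and 2, the function
$$
u_k'(0)/u_k(0)=\phi_k'(0)/\phi_k(0)-k
$$
is meromorphic and tends to zero at infinity. It is thus rational. Write it as $P_1/P_0$, with coprime real polynomials and $P_0$ monic of degree $d$. Let $p(x;k)$ solve \eqref{odeu} with $p(0;k)=P_0(k)$ and $\partial_xp(0;k)=P_1(k)$. This solution is entire in $k$ and non-trivial for every $k$. For $k\notin Z$ it equals $P_0(k)u_k(x)/u_k(0)$. For fixed $x$, \eqref{ric} yields
$$
p(x;k)=P_0(k)\exp\int_0^x\frac{u_k'(t)}{u_k(t)}\,dt=k^d(1+o(1)),\qquad |k|\to\infty,\quad k\notin Z .
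$$
By continuity and Liouville's theorem, $p(x;k)=\sum_{s=0}^da_s(x)k^{d-s}$ with $a_0=1$. Lagrange interpolation in $k$ shows that the $a_s$ are real and belong to $H^2_{\rm loc}(\R)$.

Now compare the powers of $k$ in \eqref{odeu}, setting $a_{d+1}:=0$. We get $q=2a_1'$ and
$$
a_s''=2bxa_s'-2a_{s+1}'+2a_1'a_s,\qquad s=1,\dots,d .
$$
This is a system of ordinary differential equations with polynomial right-hand side. So the $a_s$ are real analytic, and so is $q$, up to a null set.

{\em Step 4: periodicity.} If $k,k+\tau\notin Z$, then $p(\cdot+\cT;k+\tau)$ and $p(\cdot;k)$ are both multiples of $u_k$. Hence
$$
p(x+\cT;k+\tau)=S(k)p(x;k),\qquad S(k):=p(\cT;k+\tau)/P_0(k).
$$
The rational function $S$ tends to $1$ at infinity. It has no poles, because $p(\cdot;k)$ never vanishes identically. Thus $S=1$, which means that
$$
p(x;k)=\sum_{s=0}^d\tilde a_s(x)(k-bx)^{d-s}
$$
with continuous $\cT$-periodic $\tilde a_s$ and $\tilde a_0=1$. It follows that $a_s(x)=\binom ds(-bx)^s+O(|x|^{s-1})$ as $x\to\infty$, so the $a_s$ are linearly independent. It also follows that for every real $k$ the function $e^{-(bx-k)^2/(2b)}p(x;k)$ is a non-trivial $L^2$ solution of \eqref{ode}. It depends continuously on $k$, and its norm is $\tau$-periodic. This gives \eqref{poly}.
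\end{proof}

\section{Main Results}\label{s3}

\subsection{Notation and auxiliary results}\label{s31}

We write $c$ and $C$ for positive constants which may change from line to line. They may depend on $b$, $W$, $j$, $V$, but not on $\lambda$ or on the parameters $n$, $m$, $N$ below. The Lebesgue measure of $Y\subset\R$ is $|Y|$, and $\chi_\Omega$ is the characteristic function of $\Omega$. We write $\Cp(K)$ for the logarithmic capacity of a compact set $K\subset\R^2$. The capacity of an open set is the supremum of the capacities of its compact subsets.

For a compact self-adjoint operator $T$ and $s>0$, let $n_+(s;T)$ be the number of eigenvalues of $T$ greater than $s$. Then
\begin{equation}\label{weyl}
n_+(s_1+s_2;T_1+T_2)\leq n_+(s_1;T_1)+n_+(s_2;T_2),
\end{equation}
\begin{equation}\label{cheb}
n_+(s;T)\leq s^{-1}\,{\rm Tr}\,T\qquad\mbox{if}\quad T\geq0 .
\end{equation}

We use two theorems from the literature. The first is the Tur\'an--Nazarov inequality \cite{N}. There is an absolute constant $C_*\geq1$ with the following property. Let $g(y)=\sum_{m=1}^Mg_me^{i\omega_my}$ with $g_m\in\C$ and $\omega_m\in\R$, let $I$ be a bounded interval, and let $Y\subset I$ be measurable with $|Y|>0$. Then
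\begin{equation}\label{naz}
\sup_I|g|\leq\big(C_*|I|/|Y|\big)^{M-1}\sup_Y|g| .
\end{equation}

The second is due to Filonov and Pushnitski \cite{FP}, and is needed only for flat bands. Let $\Pi$ be the orthogonal projection onto ${\rm Ker}\,(H_0(b,0)-b)$, and let $K\subset\R^2$ be a non-empty compact set with Lipschitz boundary. Then the non-zero eigenvalues $s_1(K)\geq s_2(K)\geq\dots$ of $\Pi\chi_K\Pi$ satisfy
\begin{equation}\label{fp}
\lim_{m\to\infty}\big(m!\,s_m(K)\big)^{1/m}=\frac b2\Cp(K)^2 .
\end{equation}

\subsection{The effective Hamiltonian}\label{s32}

Let $E_j$ be non-constant, and assume that
\begin{equation}\label{V1}
0\leq V(x,y)\leq C(1+|x|)^{-m_1}(1+|y|)^{-m_2},\qquad m_1>1,\quad m_2>2L+1 .
\end{equation}
Define functions on $\R^2$ by
$$
f(k):=V(x,y)^{1/2}\psi(x;k)e^{iky},\qquad f_{n,\alpha,r}:=\frac1{r!}(\partial_k^rf)(k_{n,\alpha}).
$$
Unless stated otherwise, the indices run over $n\in\Z$, $1\leq\alpha\leq A$ and $0\leq r<l_\alpha$. For $\lambda>0$ let $M(\lambda)\geq0$ be the operator in $L^2(\R^2)$ with quadratic form
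\begin{equation}\label{M}
\langle M(\lambda)u,u\rangle:=\frac1{2\pi}\sum_{n,\alpha}\int_\R\Big|\sum_{r}\langle u,f_{n,\alpha,r}\rangle t^r\Big|^2\frac{dt}{\mu_\alpha t^{2l_\alpha}+\lambda}.
\end{equation}
It is of trace class by \eqref{Phi} and \eqref{sum} below.

\begin{theorem}\label{t1}
Let $W\in L^\infty(\R;\R)$ be $\cT$-periodic. Assume that $E_j$ is not constant, and that \eqref{gap} and \eqref{V1} hold. Then for every $\varepsilon\in(0,1)$,
$$
n_+(1+\varepsilon;M(\lambda))+O(1)\leq\cN_j^+(\lambda)\leq n_+(1-\varepsilon;M(\lambda))+O(1),\qquad\lambda\downarrow0 .
$$
\end{theorem}

The proof is given in Subsection \ref{s41}. For $L=1$ this is \cite[Theorem 3.3]{MR}. In general a maximum of order $2l$ contributes $l$ vectors for each $n$. This reflects the known fact that $(-d^2/dy^2)^l$ has $l$ weakly coupled bound states under an attractive perturbation (see e.g. \cite{AZ}).

\subsection{Asymptotics of $\cN_j^+(\lambda)$ for compactly supported $V$}\label{s33}

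In this subsection we assume that
\begin{equation}\label{V2}
0\leq V\in L^\infty(\R^2),\quad \supp V\ \mbox{is compact},\quad V>0\ \mbox{on a set of positive measure}.
\end{equation}
For non-constant $E_j$, with $l_\alpha$ as in \eqref{order}, put
$$
{\mathfrak C}_j:=\frac{\sqrt2}{\sqrt b\,\cT}\sum_{\alpha=1}^A\sum_{r=1}^{l_\alpha}\sqrt{\frac{2r-1}{l_\alpha}} .
$$

\begin{theorem}\label{t2}
Let $W\in L^\infty(\R;\R)$ be $\cT$-periodic. Assume that $E_j$ is not constant, and that \eqref{gap} and \eqref{V2} hold. Then
\begin{equation}\label{main}
\cN_j^+(\lambda)={\mathfrak C}_j\,|\ln\lambda|^{1/2}+O(1),\qquad\lambda\downarrow0 .
\end{equation}
In particular, if all the $A$ maxima are non-degenerate, then
$$
\cN_j^+(\lambda)=\frac{\sqrt2\,A}{\sqrt b\,\cT}\,|\ln\lambda|^{1/2}+O(1).
$$
\end{theorem}

The proof is given in Subsection \ref{s42}.

\medskip

{\em Remarks}: (i) The closest earlier result is \cite[Theorem 3.4]{MR}. It assumes in addition that $L=1$ and that $V\geq c\chi_\Omega$ for a non-empty open set $\Omega$, and it states that
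\begin{equation}\label{old}
\frac{\sqrt2\,{\mathcal C}(\Omega)}{\sqrt b\,\cT}\leq\liminf_{\lambda\downarrow0}\frac{\cN_j^+(\lambda)}{|\ln\lambda|^{1/2}}\leq\limsup_{\lambda\downarrow0}\frac{\cN_j^+(\lambda)}{|\ln\lambda|^{1/2}}\leq\frac{\sqrt2\,A}{\sqrt b\,\cT}.
\end{equation}
Here ${\mathcal C}(\Omega)\leq1$ is the supremum of $\lceil2\pi/(\tau|{\mathcal J}|)\rceil^{-1}$ over the closed vertical segments ${\mathcal J}\subset\Omega$. Theorem \ref{t2} shows that for $L=1$ the limit always exists and equals the upper bound, however small the support of $V$ is. The lower bound in \eqref{old} comes from an orthogonal subfamily of the exponentials $e^{ik_{n,\alpha}y}$. We keep the whole family and replace orthogonality by \eqref{naz}.

(ii) Since $\cN_j^+$ takes integer values, $O(1)$ cannot be replaced by a constant plus $o(1)$ in \eqref{main}.

(iii) Maxima of every order $2l$ occur. Take $W=\epsilon w$, with $w$ a real $\cT$-periodic trigonometric polynomial of degree at most $l$. The function $(E_1(k)-b)/\epsilon$ is analytic in $(\epsilon,w,k)$, and at $\epsilon=0$ it equals $\sqrt{b/\pi}\int w(x+k/b)e^{-bx^2}dx$. This expression maps the polynomials $w$ bijectively onto the real $\tau$-periodic trigonometric polynomials of degree at most $l$. These, in turn, are parametrized by their $2l$-jets at $k=0$. By the implicit function theorem we can choose $w=w_\epsilon$ so that $(E_1-b)/\epsilon$ has the same $2l$-jet at $0$ as $-(1-\cos(2\pi k/\tau))^l$, and tends to this function in $C^{2l+1}$ as $\epsilon\to0$. For small $\epsilon>0$ we then have \eqref{gap} with $j=1$, as well as $A=1$ and $l_1=l$. Thus the upper bound in \eqref{old} is false without the assumption $L=1$.

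(iv) For monotone edge potentials, bounds of order $|\ln\lambda|^{1/2}$ were obtained in \cite{BMR} under geometric conditions on $\supp V$. Our proof relies on periodicity and does not cover that case.

\medskip

It remains to consider the flat bands. For these, \eqref{gap} is automatic, since $E_{j+1}>E_j$ and $E_{j+1}$ attains its minimum. Write the eigenvalues of $H_+$ in the gap as $\cE_j^++\lambda_m$, with $\lambda_1\geq\lambda_2\geq\dots>0$.

\begin{theorem}\label{t3}
Let $W\in L^\infty(\R;\R)$ be $\cT$-periodic. Assume that $E_j$ is constant and that \eqref{V2} holds. Then the sequence $\{\lambda_m\}$ is infinite, and
\begin{equation}\label{flat1}
0<\liminf_{m\to\infty}(m!\,\lambda_m)^{1/m}\leq\limsup_{m\to\infty}(m!\,\lambda_m)^{1/m}\leq\frac b2\Cp(\supp V)^2 .
\end{equation}
Consequently,
\begin{equation}\label{flat2}
\cN_j^+(\lambda)=\frac{|\ln\lambda|}{\ln|\ln\lambda|-\ln\ln|\ln\lambda|+O(1)},\qquad\lambda\downarrow0 .
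\end{equation}
If, moreover, $V\geq c\chi_\Omega$ for a non-empty open set $\Omega$, then
\begin{equation}\label{flat3}
\liminf_{m\to\infty}(m!\,\lambda_m)^{1/m}\geq\frac b2\Cp(\Omega)^2 .
\end{equation}
\end{theorem}

The proof is given in Subsection \ref{s43}.

\medskip

{\em Remark}: The limit of $(m!\,\lambda_m)^{1/m}$ thus exists whenever the two capacities agree, for example when $\Omega$ is a Lipschitz domain and $\supp V=\overline\Omega$. For $W=0$, the leading term of \eqref{flat2} was found by Raikov and Warzel \cite{RW} and by Melgaard and Rozenblum \cite{MeR}, and the formula with the capacity by Filonov and Pushnitski \cite{FP}. Theorem \ref{t3} extends these laws to the flat bands of non-constant potentials.

\medskip

By monotonicity in $V$ we also obtain a sharp form of \cite[Corollary 3.5]{MR}, with no condition on the band.

\begin{corollary}\label{cor}
Let $W\in L^\infty(\R;\R)$ be $\cT$-periodic. Assume \eqref{V0} and \eqref{gap}, and let $V>0$ on a set of positive measure. Then $H_+$ has infinitely many eigenvalues in $(\cE_j^+,\cE_{j+1}^-)$. As $\lambda\downarrow0$, we have $\cN_j^+(\lambda)\geq{\mathfrak C}_j|\ln\lambda|^{1/2}-C$ if $E_j$ is not constant, and $\cN_j^+(\lambda)\geq(1+o(1))|\ln\lambda|/\ln|\ln\lambda|$ if it is.
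\end{corollary}

\section{Proofs of the Main Results}\label{s4}

Throughout this section $\cE:=\cE_j^+$.

\subsection{Proof of Theorem \ref{t1}}\label{s41}

We first repeat the reduction of \cite[Subsection 4.1]{MR}, which needs only \eqref{V0} and \eqref{gap}. By the Birman--Schwinger principle,
\begin{equation}\label{bs}
\cN_j^+(\lambda)=n_+\big(1;V^{1/2}(\cE+\lambda-H_0)^{-1}V^{1/2}\big)+O(1),\qquad\lambda\downarrow0.
\end{equation}
Let $\cO\subset\R$ be a $\tau$-periodic open set containing all the points where $E_j=\cE$. Put
$$
P_\cO:={\mathcal F}^*\int_\cO^\oplus\langle\cdot,\psi(\cdot;k)\rangle\psi(\cdot;k)\,dk\;{\mathcal F},\qquad
K(\lambda):=V^{1/2}(\cE+\lambda-H_0)^{-1}P_\cO V^{1/2}.
$$
We have $E_j\leq\cE-c$ outside $\cO$, while $\cE_{j+1}^->\cE$ and, if $j\geq2$, $\cE_{j-1}^+<\cE$. So $\cE$ is in the resolvent set of the part of $H_0$ in ${\rm Ker}\,P_\cO$. Hence $V^{1/2}(\cE+\lambda-H_0)^{-1}(I-P_\cO)V^{1/2}$ has a compact norm limit as $\lambda\downarrow0$. By \eqref{weyl} and \eqref{bs}, for every $\eta\in(0,1)$,
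\begin{equation}\label{red}
n_+(1+\eta;K(\lambda))+O(1)\leq\cN_j^+(\lambda)\leq n_+(1-\eta;K(\lambda))+O(1).
\end{equation}

{\em Remark}: For $H_-$ near $\cE_j^-$, one replaces $\cE+\lambda-H_0$ by $H_0-\cE_j^-+\lambda$, and $\cE-E_j$ by $E_j-\cE_j^-$. No other change is needed in this section.

\medskip

Now assume the hypotheses of Theorem \ref{t1} and fix $\eta$. Take $\cO=\bigcup_{n,\alpha}(k_{n,\alpha}-\delta,k_{n,\alpha}+\delta)$, with $\delta$ so small that the intervals are disjoint and
\begin{equation}\label{ratio}
(1+\eta)^{-1}\leq\frac{\cE-E_j(k_\alpha+t)}{\mu_\alpha t^{2l_\alpha}}\leq1+\eta,\qquad0<|t|<\delta .
\end{equation}
Then
\begin{equation}\label{K}
\langle K(\lambda)u,u\rangle=\frac1{2\pi}\sum_{n,\alpha}\int_{-\delta}^\delta\frac{|\langle u,f(k_{n,\alpha}+t)\rangle|^2}{\cE-E_j(k_\alpha+t)+\lambda}\,dt .
\end{equation}
By \eqref{per} and \eqref{up}, for $0\leq r\leq L$ and $|t|\leq\tau$ we have the pointwise bound
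\begin{equation}\label{Phi}
|(\partial_k^rf)(k_{n,\alpha}+t)|\leq\Phi_n:=CV^{1/2}(1+|y|)^Le^{-b(x-n\cT)^2/2+C|x-n\cT|}.
\end{equation}
The sum over $n$ of the squares of the last factor is bounded in $x$. So \eqref{V1} gives
\begin{equation}\label{sum}
\sum_n\|\Phi_n\|^2_{L^2(\R^2)}<\infty .
\end{equation}
Taylor's formula yields
\begin{equation}\label{taylor}
f(k_{n,\alpha}+t)=\sum_{r}f_{n,\alpha,r}t^r+t^{l_\alpha}\rho_{n,\alpha}(t),\qquad|\rho_{n,\alpha}(t)|\leq\Phi_n .
\end{equation}
Define $B\geq0$ by
$$
\langle Bu,u\rangle:=\sum_{n,\alpha}\Big(\int_{-\delta}^\delta|\langle u,\rho_{n,\alpha}(t)\rangle|^2dt+\sum_r|\langle u,f_{n,\alpha,r}\rangle|^2\Big).
$$
This operator does not depend on $\lambda$, and it is of trace class by \eqref{sum}.

We compare \eqref{M} with \eqref{K} by means of \eqref{ratio}, \eqref{taylor} and the inequality $|z+z'|^2\leq(1+\eta)|z|^2+(1+\eta^{-1})|z'|^2$. The remainders in \eqref{taylor} contribute at most a constant times $\langle Bu,u\rangle$, because $t^{2l_\alpha}/(\mu_\alpha t^{2l_\alpha}+\lambda)\leq1/\mu_\alpha$. So does the region $|t|\geq\delta$ in \eqref{M}, because $2r-2l_\alpha\leq-2$. Thus
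$$
K(\lambda)\leq(1+\eta)^2M(\lambda)+C_\eta B,\qquad M(\lambda)\leq(1+\eta)^2K(\lambda)+C_\eta B .
$$
Since $\eta$ is arbitrary, the theorem follows from \eqref{red}, \eqref{weyl} and \eqref{cheb}. \qed

\subsection{Proof of Theorem \ref{t2}}\label{s42}

Put $\beta:=b\cT^2$. The squared norm of $f_{n,\alpha,r}$ is roughly $e^{-\beta n^2}$. We will show that for $|n|\leq N$ these vectors behave like an orthogonal system, up to a factor $e^{CN}$. Such a factor is offset by a bounded shift of $N$ in $e^{-\beta N^2}$.

We first adapt \eqref{naz}. Let $g(y)=\sum_\omega p_\omega(y)e^{i\omega y}$ be a finite sum with real $\omega$ and polynomials $p_\omega$, and let $\sum_\omega(1+\deg p_\omega)\leq M$. Replace each $y^s$ by $((e^{i\epsilon y}-1)/(i\epsilon))^s$ and let $\epsilon\to0$. This exhibits $g$ as a locally uniform limit of exponential sums with at most $M$ real frequencies, so \eqref{naz} holds for $g$. By Chebyshev's inequality, $|g|^2\leq2|Y|^{-1}\|g\|^2_{L^2(Y)}$ on a subset of $Y$ of measure at least $|Y|/2$. Applying \eqref{naz} to that subset, we get
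\begin{equation}\label{naz2}
\sup_I|g|\leq(2/|Y|)^{1/2}\big(2C_*|I|/|Y|\big)^{M-1}\|g\|_{L^2(Y)} .
\end{equation}

\begin{lemma}\label{lcoef}
Let $R,\sigma>0$. There exists $C$ such that for every $N\geq1$, every measurable $Y\subset[-R,R]$ with $|Y|\geq\sigma$, and every function
$$
g(y)=\sum_{|n|\leq N}\sum_{\alpha=1}^A\sum_{s=0}^{L-1}g_{n,\alpha,s}\,y^se^{ik_{n,\alpha}y},
$$
we have $\sum|g_{n,\alpha,s}|^2\leq e^{CN}\|g\|^2_{L^2(Y)}$.
\end{lemma}
\begin{proof}
The functions $G_{\alpha,s}(y):=\sum_ng_{n,\alpha,s}e^{in\tau y}$ have the period $y_0:=2\pi/\tau$. The numbers $\zeta_\alpha:=e^{ik_\alpha y_0}$ are distinct, and
$$
g(y+my_0)=\sum_{\alpha,s}(y+my_0)^s\zeta_\alpha^m\,e^{ik_\alpha y}G_{\alpha,s}(y),\qquad m=0,\dots,AL-1 .
$$
For fixed $y$, the $AL$ sequences $m\mapsto(y+my_0)^s\zeta_\alpha^m$ form a basis of solutions of the linear recurrence with characteristic polynomial $\prod_\alpha(\zeta-\zeta_\alpha)^L$. Hence the $AL\times AL$ matrix with these entries is invertible. It does not depend on $N$ and is continuous in $y$, so its inverse is bounded for $y\in[0,y_0]$. Therefore
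$$
\sup_{[0,y_0]}|G_{\alpha,s}|\leq C\sup_I|g|,\qquad I:=[-R,R+ALy_0].
$$
It remains to apply Parseval's identity to each $G_{\alpha,s}$, and \eqref{naz2} with $M\leq3ALN$ to $g$.
\end{proof}

Fix $R$ with $\supp V\subset[-R,R]^2$. By \eqref{V2} and Fubini's theorem, there exist $v,\sigma>0$ and a set $X_0\subset[-R,R]$ of positive measure such that
\begin{equation}\label{slices}
Y_x:=\{y\in[-R,R]\,:\,V(x,y)\geq v\}\quad\mbox{satisfies}\quad|Y_x|\geq\sigma,\qquad x\in X_0 .
\end{equation}

\begin{proposition}\label{pgram}
Under the hypotheses of Theorem \ref{t2},
\begin{equation}\label{norm}
\|f_{n,\alpha,r}\|^2\leq Ce^{-\beta n^2+C|n|}.
\end{equation}
Moreover, for all $N\geq1$ and all complex numbers $c_{n,\alpha,r}$,
\begin{equation}\label{gram}
\Big\|\sum_{|n|\leq N}\sum_{\alpha,r}c_{n,\alpha,r}f_{n,\alpha,r}\Big\|^2\geq e^{-CN}\sum_{|n|\leq N}\sum_{\alpha,r}e^{-\beta n^2}|c_{n,\alpha,r}|^2 .
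\end{equation}
\end{proposition}
\begin{proof}
Estimate \eqref{norm} follows from \eqref{Phi}. By \eqref{per} and Lemma \ref{lgauss}, for $|x|\leq R$ and $0\leq r<L$,
\begin{equation}\label{entries}
e^{\beta n^2/2}|\partial_k^r\psi(x;k_{n,\alpha})|\leq Ce^{C|n|},\qquad
e^{\beta n^2/2}|\psi(x;k_{n,\alpha})|\geq ce^{-C|n|},
\end{equation}
where the second inequality holds for all but finitely many $n$. Each exceptional function $\psi(\cdot;k_{n,\alpha})$ has finitely many zeros in $[-R,R]$. We remove small neighbourhoods of these zeros from $X_0$, keeping $|X_0|>0$, and decrease $c$. Then \eqref{entries} holds for all $n$, $\alpha$ and all $x\in X_0$.

The linear combination in \eqref{gram} equals $V(x,y)^{1/2}g_x(y)$. Here $g_x$ is a function as in Lemma \ref{lcoef}, with coefficients
$$
g_{n,\alpha,s}(x)=\frac{i^s}{s!}\sum_{r=s}^{l_\alpha-1}\frac{\partial_k^{r-s}\psi(x;k_{n,\alpha})}{(r-s)!}\,c_{n,\alpha,r},\qquad 0\leq s<l_\alpha,
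$$
and $g_{n,\alpha,s}=0$ for $s\geq l_\alpha$. Fix $x\in X_0$, $\alpha$ and $|n|\leq N$. The map
$$
(e^{-\beta n^2/2}c_{n,\alpha,r})_r\mapsto(g_{n,\alpha,s}(x))_s
$$
is given by a triangular matrix of size $l_\alpha\leq L$. By \eqref{entries}, its entries are at most $e^{CN}$ in modulus, and its diagonal entries are at least $e^{-CN}$ in modulus. By Cramer's rule its inverse has norm at most $e^{CN}$, with a larger $C$. Together with Lemma \ref{lcoef} and \eqref{slices}, this gives
$$
\sum_{|n|\leq N}\sum_{\alpha,r}e^{-\beta n^2}|c_{n,\alpha,r}|^2\leq e^{CN}\|g_x\|^2_{L^2(Y_x)}\leq\frac{e^{CN}}v\int_\R V(x,y)|g_x(y)|^2dy .
$$
Integration over $x\in X_0$ yields \eqref{gram}.
\end{proof}

We can now prove the theorem. Put
$$
\theta_{\alpha,r}:=1-\frac{2r+1}{2l_\alpha}\in\Big[\frac1{2L},1\Big),\qquad
M_0(\lambda):=\sum_{n,\alpha,r}\lambda^{-\theta_{\alpha,r}}\langle\cdot,f_{n,\alpha,r}\rangle f_{n,\alpha,r}.
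$$
For $z\in\C^{l_\alpha}$, the substitution $t=\lambda^{1/(2l_\alpha)}s$ gives
$$
\int_\R\Big|\sum_rz_rt^r\Big|^2\frac{dt}{\mu_\alpha t^{2l_\alpha}+\lambda}
=\int_\R\Big|\sum_r\lambda^{-\theta_{\alpha,r}/2}z_rs^r\Big|^2\frac{ds}{\mu_\alpha s^{2l_\alpha}+1}.
$$
The right-hand side is a fixed positive definite quadratic form in the numbers $\lambda^{-\theta_{\alpha,r}/2}z_r$. Hence $cM_0(\lambda)\leq M(\lambda)\leq CM_0(\lambda)$. By Theorem \ref{t1}, there are $s_1,s_2>0$ independent of $\lambda$ such that
\begin{equation}\label{M0}
n_+(s_1;M_0(\lambda))+O(1)\leq\cN_j^+(\lambda)\leq n_+(s_2;M_0(\lambda))+O(1).
\end{equation}
For small $\lambda$ set $N:=(|\ln\lambda|/\beta)^{1/2}$ and $N_{\alpha,r}:=\theta_{\alpha,r}^{1/2}N$. Then
\begin{equation}\label{count}
\lambda^{-\theta_{\alpha,r}}=e^{\beta N_{\alpha,r}^2},\qquad
\frac N{\sqrt{2L}}\leq N_{\alpha,r}\leq N,\qquad
2\sum_{\alpha,r}N_{\alpha,r}={\mathfrak C}_j|\ln\lambda|^{1/2}.
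\end{equation}
Let $D$ be a large constant, independent of $\lambda$.

{\em Upper bound.} The terms of $M_0(\lambda)$ with $|n|\leq N_{\alpha,r}+D$ form an operator of rank at most ${\mathfrak C}_j|\ln\lambda|^{1/2}+O(1)$. For the other terms, $n^2-N_{\alpha,r}^2\geq D|n|$. By \eqref{norm}, their sum has trace at most $C\sum_ne^{-(\beta D-C)|n|}$, which is finite for large $D$ and independent of $\lambda$. So \eqref{weyl} and \eqref{cheb} give
$$
n_+(s_2;M_0(\lambda))\leq{\mathfrak C}_j|\ln\lambda|^{1/2}+O(1).
$$

{\em Lower bound.} Let $\Lambda$ be the set of triples $(n,\alpha,r)$ with $|n|\leq N_{\alpha,r}-D$. By \eqref{count}, $\#\Lambda={\mathfrak C}_j|\ln\lambda|^{1/2}+O(1)$. Define $G:\C^\Lambda\to L^2(\R^2)$ by
$$
Gz:=\sum_\Lambda\lambda^{-\theta_{\alpha,r}/2}z_{n,\alpha,r}f_{n,\alpha,r},
$$
so that $M_0(\lambda)\geq GG^*$. On $\Lambda$ we have $N_{\alpha,r}^2-n^2\geq DN_{\alpha,r}\geq DN/\sqrt{2L}$. Hence \eqref{gram} yields
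$$
\|Gz\|^2\geq e^{(\beta D/\sqrt{2L}-C)N}\|z\|^2\geq e^N\|z\|^2
$$
if $D$ is large. Thus $GG^*$ has $\#\Lambda$ eigenvalues not less than $e^N$. For small $\lambda$ we have $e^N>s_1$, and so $n_+(s_1;M_0(\lambda))\geq\#\Lambda$.

Inserting the two bounds in \eqref{M0}, we obtain \eqref{main}. \qed

\subsection{Proof of Theorem \ref{t3}}\label{s43}

Write $z=x+iy$. Let $\cB$ be the Hilbert space of entire functions $F$ with
$$
\|F\|_\cB^2:=\int_{\R^2}|F(z)|^2e^{-bx^2}dx\,dy<\infty .
$$
The lowest Landau level ${\rm Ran}\,\Pi={\rm Ker}\,(\partial_x+i\partial_y+bx)$ is $e^{-bx^2/2}\cB$. So the numbers $s_m(K)$ in \eqref{fp} are the eigenvalues of the form $\int_K|F|^2e^{-bx^2}dx\,dy$ on $\cB$. Applying ${\mathcal F}$, we see that $\cB$ consists exactly of the functions
$$
F(z)=(2\pi)^{-1/2}\int_\R g(k)e^{-k^2/(2b)+kz}dk,\qquad g\in L^2(\R),
$$
and that $\|F\|_\cB^2=\sqrt{\pi/b}\,\|g\|^2$. With the notation of Proposition \ref{pflat}, define
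\begin{equation}\label{U}
(\cU F)(x,y):=e^{-bx^2/2}\sum_{s=0}^da_s(x)F^{(d-s)}(z)=(2\pi)^{-1/2}\int_\R\frac{g(k)}{\gamma(k)}\psi(x;k)e^{iky}dk .
\end{equation}
Since $\gamma$ and $1/\gamma$ are bounded, $\cU$ is an isomorphism of $\cB$ onto ${\rm Ran}\,P_\R$.

Let $\nu_1\geq\nu_2\geq\dots$ be the eigenvalues of the form $\int V|\cU F|^2dx\,dy$ on $\cB$. By the mini-max principle, they agree with those of $P_\R VP_\R$ up to factors lying between two positive constants. For $\cO=\R$ we have $K(\lambda)=\lambda^{-1}V^{1/2}P_\R V^{1/2}$. So \eqref{red} gives, for some $m_0$ and all small $\lambda$,
$$
\#\{m:\nu_m>C\lambda\}-m_0\leq\cN_j^+(\lambda)\leq\#\{m:\nu_m>c\lambda\}+m_0 .
$$
If all $\nu_m$ are positive, it follows that $\{\lambda_m\}$ is infinite and that $c\nu_{m+m_0}\leq\lambda_m\leq C\nu_{m-m_0}$ for large $m$. Constant factors and bounded shifts of $m$ do not affect the limits in \eqref{flat1} and \eqref{flat3}. It is therefore enough to prove these relations for $\nu_m$. For the bounds involving capacities we compare $\nu_m$ with $s_m(K)$ for slightly larger and slightly smaller sets $K$, in the spirit of \cite{PR}.

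{\em The upper bound in \eqref{flat1}.} Let $K$ be a compact set with smooth boundary whose interior contains $\supp V$. The Cauchy estimates give $\int V|\cU F|^2\leq C\int_K|F|^2e^{-bx^2}$, so $\nu_m\leq Cs_m(K)$. Now apply \eqref{fp} and let $K$ decrease to $\supp V$. Capacity is continuous along decreasing sequences of compact sets \cite[Theorem 5.1.3]{R}.

{\em The bound \eqref{flat3}.} Let $K\subset\Omega$ be a compact set with smooth boundary. Choose $\varrho>0$ so that the closed $\varrho$-neighbourhood $K'$ of $K$ lies in $\Omega$. The function $u:=\cU F$ solves the elliptic equation $(H_0-\cE)u=0$, whose coefficients are smooth by Proposition \ref{pflat}. Hence $\|u\|_{C^d(K')}\leq C\|u\|_{L^2(\Omega)}$. Since $F$ is holomorphic,
$$
(\partial_x+i\partial_y)^r\big(e^{bx^2/2}u\big)=\sum_{s=0}^da_s^{(r)}(x)F^{(d-s)}(z),\qquad r=0,\dots,d .
$$
Let ${\mathcal W}(x)$ be the Wronskian of $a_0,\dots,a_d$. By Cramer's rule,
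$$
|{\mathcal W}(x)F(z)|\leq C\|u\|_{L^2(\Omega)},\qquad z\in K' .
$$
The $a_s$ are analytic and linearly independent, so ${\mathcal W}$ is analytic and not identically zero. Thus $\ln|{\mathcal W}(x)|$ is integrable over $K'$. We average the subharmonic function $\ln|F|$ over the discs of radius $\varrho$ centred at points of $K$, and obtain $\sup_K|F|\leq C\|u\|_{L^2(\Omega)}$. As $V\geq c\chi_\Omega$, this implies $s_m(K)\leq C\nu_m$. Every compact subset of $\Omega$ lies in such a set $K$, so \eqref{fp} yields \eqref{flat3}.

{\em The lower bound in \eqref{flat1}.} Let $R$, $X_0$ and $Y_x$ be as in \eqref{slices}. Consider the $m$-dimensional space of the functions
$$
F(z)=e^{bz^2/4}\sum_{r=d}^{d+m-1}g_rz^r .
$$
Since $|e^{bz^2/4}|^2e^{-bx^2}=e^{-b|z|^2/2}$, we have
\begin{equation}\label{fock}
\|F\|_\cB^2=\pi\sum_rr!\,(2/b)^{r+1}|g_r|^2\leq C^mm!\,\sup_{|z|\leq1}|F(z)|^2 .
\end{equation}
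Fix $x\in X_0$. For $\zeta\in\C$ we can write
\begin{equation}\label{odeF}
\sum_{s=0}^da_s(x)F^{(d-s)}(\zeta)=e^{b\zeta^2/4}G_x(\zeta),
\end{equation}
where $G_x$ is a polynomial of degree less than $m+2d$. By \eqref{U}, $|G_x(x+iy)|\leq C|(\cU F)(x,y)|$ for $|y|\leq R$. Hence \eqref{naz2}, with the single frequency $0$, gives
$$
\sup_{|y|\leq R}|G_x(x+iy)|\leq C^m\|(\cU F)(x,\cdot)\|_{L^2(Y_x)} .
$$
By Bernstein's lemma \cite[Theorem 5.5.7]{R}, a polynomial of degree $n$ which is bounded by $1$ on $[-R,R]$ is bounded by $C^n$ on the complex disc $|y|\leq R+1$. So $\sup_{|\zeta|\leq1}|G_x(\zeta)|$ obeys the same estimate, with a larger $C$.

Now regard \eqref{odeF} as a differential equation of order $d$ for $F$. Its coefficients are constant in $\zeta$ and bounded uniformly in $x\in X_0$, and the leading one is $1$. The Cauchy data of $F$ at $\zeta=0$ vanish. Gronwall's inequality along the rays from the origin gives
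$$
\sup_{|\zeta|\leq1}|F|\leq C\sup_{|\zeta|\leq1}|G_x|\leq C^m\|(\cU F)(x,\cdot)\|_{L^2(Y_x)} .
$$
We square this, integrate over $x\in X_0$, and use \eqref{slices} and \eqref{fock}. The result is $\|F\|_\cB^2\leq C^mm!\int V|\cU F|^2$. By the mini-max principle $\nu_m\geq C^{-m}/m!$, which completes the proof of \eqref{flat1}.

Finally, \eqref{flat1} implies $|\ln\lambda_m|=m(\ln m+O(1))$. For $m=\cN_j^+(\lambda)$ we have $\lambda_{m+1}\leq\lambda<\lambda_m$, so $|\ln\lambda|=m(\ln m+O(1))$ as well. Taking logarithms, we find $\ln m=\ln|\ln\lambda|-\ln\ln|\ln\lambda|+o(1)$, and \eqref{flat2} follows. \qed

\subsection{Proof of Corollary \ref{cor}}\label{s44}

Take $\cO=\R$, and indicate the dependence on the potential in the notation. The operator $K(\lambda;V)$ has the same non-zero eigenvalues as $TVT$, where $T:=((\cE+\lambda-H_0)^{-1}P_\R)^{1/2}$. Choose $V_0$ satisfying \eqref{V2} and $3V_0\leq V$. By \eqref{red} with $\eta=1/2$ and the mini-max principle,
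$$
\cN_j^+(\lambda;V)\geq n_+\big(\tfrac32;K(\lambda;V)\big)-C\geq n_+\big(\tfrac12;K(\lambda;V_0)\big)-C\geq\cN_j^+(\lambda;V_0)-C .
$$
It remains to apply Theorem \ref{t2} or Theorem \ref{t3} to $V_0$. \qed

\end{document}
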